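\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}

\newcommand{\bG}{\mathbb{G}}
\newcommand{\COG}{C^\infty_0(\bG)}
\newcommand{\DsG}{\mathcal{D}^{s,2}(\bG)}
\newcommand{\frlap}{\mathcal{L}_s}
\newcommand{\Qs}{\mathscr{Q}_s}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[A short proof of the optimal decay]{A short proof of the optimal decay for critical nonlocal equations in homogeneous groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35R03, 35R11, 35B40}

\begin{abstract}
Garofalo, Loiudice and Vassilev proved that, in a homogeneous Lie group, every nonnegative finite energy subsolution of $\frlap u=u^{\frac{Q+2s}{Q-2s}}$ is bounded by a multiple of $|g|^{2s-Q}$. We give a short, self-contained proof which uses two test functions and no iteration.
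\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The CR Yamabe equation of Jerison and Lee \cite{JL} has a nonlocal counterpart,
\begin{equation}\label{e:main}
\frlap u=u^{\frac{Q+2s}{Q-2s}},\qquad 0<s<1 .
\end{equation}
In the Heisenberg group $\frlap$ is the conformal fractional sub-Laplacian of \cite{BFM}, a hypersingular integral whose kernel is a power of the gauge, and \eqref{e:main} has explicit positive solutions which behave like $|g|^{2s-Q}$ at infinity, see \cite{FL}, \cite{RT}. The hypersingular integral makes sense in any homogeneous group, although in general no formula is available for the solutions of \eqref{e:main} or for a fundamental solution. Garofalo, Loiudice and Vassilev \cite{GLV} showed that the upper bound $|g|^{2s-Q}$ nevertheless persists. The purpose of this note is to give a simpler proof of their theorem.

The setting is that of \cite{GLV}. Let $\bG$ be a homogeneous group with dilations $\delta_\la$ and homogeneous dimension $Q$. Let $|\cdot|$ be a homogeneous norm on $\bG$ with
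\[
|\delta_\la g|=\la|g|,\qquad |g^{-1}|=|g|,\qquad |gh|\le |g|+|h| .
\]
We fix $0<s<1$ with $2s<Q$, a condition implicit in \eqref{e:main}, and put
\begin{equation}\label{e:r}
r=\frac{Q}{Q-2s}>1,\qquad\text{so that}\qquad \frac{Q+2s}{Q-2s}=2r-1,\qquad \frac{2s}{Q}\,r=r-1 .
\end{equation}
With $K(g,h)=|g^{-1}h|^{-Q-2s}$, let
\[
\Qs(f,\phi)=\int_\bG\int_\bG (f(g)-f(h))(\phi(g)-\phi(h))K(g,h)\,dg\,dh,\qquad [f]=\Qs(f,f)^{1/2},
\]
and let $\DsG$ be the completion of $\COG$ in the norm $[\,\cdot\,]$. A nonnegative $u\in\DsG$ is a \emph{subsolution} of \eqref{e:main} if
\begin{equation}\label{e:weak}
\Qs(u,\phi)\le\int_\bG u^{2r-1}\phi\,dg\qquad\text{for all } 0\le\phi\in\COG .
\end{equation}

\begin{thrm}[{\cite[Theorem 1.2]{GLV}}]\label{t:main}
For every nonnegative subsolution $u\in\DsG$ of \eqref{e:main} there is a constant $C$ such that
\[
u(g)\le C(1+|g|)^{2s-Q}\qquad\text{for a.e. } g\in\bG .
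\]
In particular, $|\cdot|^{Q-2s}u\in L^\infty(\bG)$.
\end{thrm}

The proof in \cite{GLV} first shows that $u\in L^q$ for $r<q\le\infty$, and then that $u$ lies in the weak space $L^{r,\infty}$. The pointwise bound is extracted by means of a local estimate with tail for Schr\"odinger equations, \cite[Theorem 1.1]{GLV}. That estimate rests on a Caccioppoli inequality, a localized Sobolev inequality, Moser's iteration, and a further iteration which lowers the exponent. To verify its hypotheses one needs the preliminary decay $|g|^{s-Q/2}$, which takes one more Moser iteration. For the fractional $p$-Laplacian in $\mathbb R^n$, the sharp decay is derived from radial monotonicity in \cite{BMS} and \cite{XY}. The recent work \cite{LSW}, on the equation with a Hardy potential, does without symmetry by combining a De Giorgi iteration, a preliminary decay estimate and the construction of supersolutions.

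Of these steps we keep only the bound in $L^{r,\infty}$. We then take a function $w\approx(1+|g|)^{2s-Q}$, set $v=u-Mw$ with $M$ large, and test the equation with $v_+$. The function $w$ need not be a supersolution: the rough bound $|\frlap w|\le Cw^r$ is enough. The reason is that $\Qs(v,v_+)$ exceeds $[v_+]^2$ by a term which records the interaction of $v_+$ with $v_-$. Because $u\in L^{r,\infty}$, this term is at least of order $M^r\int w^rv_+$, while the error caused by $w$ is of order $M\int w^rv_+$. The same term absorbs the contribution of $Mw$ to the nonlinearity, and Sobolev's inequality then forces $v_+=0$. Thus boundedness and sharp decay are obtained at once. The local estimate \cite[Theorem 1.1]{GLV} is not needed, and we do not reprove it.

Several ingredients come from earlier work. Weak Lebesgue bounds for critical equations go back to \cite{JS}. Our proof of Proposition \ref{p:weak} is the truncation and differential inequality argument of V\'etois \cite[Lemma 2.2]{Ve}, arranged so that boundedness of $u$ is not required. The interaction term was exploited by Caffarelli, Chan and Vasseur \cite{CCV} and by Cozzi \cite{Co} to prove H\"older continuity, and we bound it from below by a local form of an inequality of Savin and Valdinoci \cite{SV}. That nonlocality can replace iteration in a supremum bound is known from the touching argument of Caffarelli and Silvestre \cite[Theorem 5.1]{CS} and, for weak solutions of linear equations with bounded coefficients, from \cite{FJ} and \cite{JKW}. The closing use of Sobolev's inequality is familiar from the integral form of the moving plane method, see \cite{CLO}. Our contribution is the global comparison with $Mw$, in which a single term controls both the error of the barrier and the critical nonlinearity (Lemma \ref{l:gain}).

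Section \ref{S:hom} contains the background and the bound in $L^{r,\infty}$. Theorem \ref{t:main} is proved in Section \ref{S:main}.

\section{Homogeneous groups and the nonlocal energy}\label{S:hom}

We use the following basic facts from \cite[Chapter 1]{FS}. The exponential map of $\bG$ is a diffeomorphism, and the Lie algebra has a basis $X_1,\dots,X_n$ with $\delta_\la X_j=\la^{d_j}X_j$, where $d_j\ge1$ and $Q=\sum d_j$. Haar measure is invariant under translations and inversion, and $d(\delta_\la g)=\la^Qdg$. The ball $B(g,\rho)=\{h:|g^{-1}h|<\rho\}$ is relatively compact and has measure $\omega\rho^Q$ for a constant $\omega>0$. Hence $|h|^{-\gamma}$ is integrable near the identity exactly when $\gamma<Q$, and near infinity exactly when $\gamma>Q$.

We write $f_\pm=\max\{\pm f,0\}$, and $\norm{\cdot}_q$ for the norm of $L^q(\bG)$. The letters $c,C$ denote positive constants which depend at most on $\bG$, its norm, $s$ and $u$.

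\subsection{Standard facts on the fractional operator}\label{ss:facts}
The next three facts are well known. We include their proofs for completeness.

\smallskip
\noindent(a) \emph{The space $\DsG$ is a Hilbert space of functions in $L^{2r}(\bG)$, and}
\begin{equation}\label{e:sob}
\norm{f}_{2r}\le S\,[f] .
\end{equation}
We recall an argument usually attributed to Brezis. Let $0\not\equiv f\in\COG$ and $D(g)^2=\int_\bG|f(g)-f(h)|^2K(g,h)\,dh$. Averaging $|f(g)|\le|f(g)-f(h)|+|f(h)|$ over $h\in B(g,\rho)$ and using H\"older's inequality, we get $|f(g)|\le C\rho^s\big(D(g)+\rho^{-Q/2}\norm{f}_{2r}\big)$. The choice $\rho^{Q/2}=\norm f_{2r}/D(g)$ gives $|f(g)|^{2r}\le CD(g)^2\norm f_{2r}^{2r-2}$. Now integrate in $g$ and pass to the completion.

\smallskip
\noindent(b) \emph{If $f\in\DsG$ and $0<t\le\infty$, then $\min\{f_+,t\}$ belongs to $\DsG$ and may be used as $\phi$ in \eqref{e:weak}.}
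Take $f_k\in\COG$ converging to $f$, and smooth $1$-Lipschitz functions $F_k\ge0$, with $F_k(0)=0$, converging uniformly to $\tau\mapsto\min\{\tau_+,t\}$. The functions $F_k(f_k)\in\COG$ are bounded in $\DsG$ and tend to $\min\{f_+,t\}$ in $L^1_{\rm loc}$, hence weakly in $\DsG$. By \eqref{e:sob}, both sides of \eqref{e:weak} are bounded linear functionals of $\phi\in\DsG$, so the inequality passes to the limit.

\smallskip
\noindent(c) \emph{For $\eta,\phi\in\COG$, the function}
\[
\frlap\eta(g)=\frac12\int_\bG\frac{2\eta(g)-\eta(gh)-\eta(gh^{-1})}{|h|^{Q+2s}}\,dh
\]
\emph{satisfies}\footnote{The normalization in \eqref{e:weak} is that of \cite{GLV}. The factor $2$ in \eqref{e:bump} is immaterial for Theorem \ref{t:main}, since it can be absorbed by multiplying $u$ by a constant.}
\begin{equation}\label{e:bump}
|\frlap\eta(g)|\le C_\eta(1+|g|)^{-Q-2s},\qquad \Qs(\eta,\phi)=2\int_\bG\phi\,\frlap\eta\,dg .
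\end{equation}
Indeed, if $h=\exp X$ with $X=\sum x_jX_j$ and $|h|\le1$, then $|x_j|\le C|h|^{d_j}\le C|h|$. By Taylor's formula for $\tau\mapsto\eta(g\exp\tau X)$, the numerator above is at most $C_\eta\min\{|h|^2,1\}$ in absolute value, so $\frlap\eta$ is bounded. For large $|g|$ we have $\frlap\eta(g)=-\int_\bG\eta(h)K(g,h)\,dh$, which gives the decay. The identity follows from the symmetry of $K$, on restricting the integrals to $|g^{-1}h|>\ve$ and letting $\ve\to0$.

\subsection{A preparatory result on the level sets}

\begin{prop}\label{p:weak}
If $u\in\DsG$ is a nonnegative subsolution of \eqref{e:main}, then
\[
|\{u>t\}|\le Ct^{-r}\qquad\text{for all } t>0 .
\]
\end{prop}

\begin{proof}
We may assume $u\not\equiv0$. For $\la>0$ let
\[
y(\la)=\int_\bG u^{2r-1}\min\{\la u,1\}\,dg=\int_0^\la\int_{\{u<1/\tau\}}u^{2r}\,dg\,d\tau .
\]
This function is positive, nondecreasing and Lipschitz. By dominated convergence, $y(\la)/\la\to0$ as $\la\to\infty$. The truncation $\phi=\min\{u,1/\la\}$ is a nondecreasing $1$-Lipschitz function of $u$, so $[\phi]^2\le\Qs(u,\phi)\le y(\la)/\la$ by \eqref{e:weak}. With $A=S^{2r}$, inequality \eqref{e:sob} gives
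\begin{equation}\label{e:trunc}
\int_\bG\min\{u,1/\la\}^{2r}\,dg\le A\,\big(y(\la)/\la\big)^r .
\end{equation}
In particular $y'\le A(y/\la)^r$ a.e., which says that
\[
y^{1-r}-A\la^{1-r}=\la^{1-r}\big((\la/y)^{r-1}-A\big)
\]
is nondecreasing. Since $\la/y\to\infty$, this expression is positive at some $\la_0$. Therefore $y^{1-r}\ge c>0$ on $[\la_0,\infty)$, and $y$ is bounded. Taking $\la=1/t$ in \eqref{e:trunc}, we obtain $t^{2r}|\{u>t\}|\le Ct^r$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{S:main}

\subsection{The comparison function}

\begin{lemma}\label{l:w}
There is $w\in\DsG$ such that, for all $g\in\bG$ and $\phi\in\DsG$,
\begin{gather}
c(1+|g|)^{2s-Q}\le w(g)\le C(1+|g|)^{2s-Q},\label{e:size}\\
|\Qs(w,\phi)|\le C\int_\bG w^r|\phi|\,dg .\label{e:error}
\end{gather}
\end{lemma}

\begin{proof}
Fix $\eta\in\COG$ with $0\le\eta\le1$, $\eta(g)=1$ for $|g|\le1$ and $\eta(g)=0$ for $|g|\ge2$. Set
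\[
w=\sum_{j\ge0}\eta_j,\qquad \eta_j=2^{j(2s-Q)}\,\eta\circ\delta_{2^{-j}} .
\]
By scaling $[\eta_j]=2^{j(2s-Q)/2}[\eta]$, so the series converges in $\DsG$. Given $g$, let $k\ge0$ be the least integer with $|g|<2^k$. Then $2^{k-1}\le1+|g|\le2^{k+1}$, $\eta_k(g)=2^{k(2s-Q)}$, and $\eta_j(g)=0$ for $j\le k-2$. This proves \eqref{e:size}. By scaling and \eqref{e:bump},
\[
\sum_{j\ge0}|\frlap\eta_j(g)|\le C\sum_{j\ge0}\frac{2^{2sj}}{(2^j+|g|)^{Q+2s}}
\le C\sum_{j\le k}\frac{2^{2sj}}{2^{k(Q+2s)}}+C\sum_{j>k}2^{-jQ}\le C2^{-kQ}\le Cw(g)^r .
\]
The identity in \eqref{e:bump} now yields \eqref{e:error} for $\phi\in\COG$. The general case follows by density and \eqref{e:sob}, because $w^r\in L^q(\bG)$ for every $q>1$.
\end{proof}

\subsection{The interaction term}
Let $u$ be as in Theorem \ref{t:main}. For $M>0$ define
\[
N_M(g)=\int_\bG(Mw-u)_+(h)\,K(g,h)\,dh\in[0,\infty],\qquad E_M=\{u>Mw/2\},\qquad \ve_M=\int_{E_M}u^{2r}\,dg .
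\]
Since $w>0$ and $u\in L^{2r}(\bG)$, dominated convergence shows that $\ve_M\to0$ as $M\to\infty$.

\begin{lemma}\label{l:gain}
Let $\Lambda>0$. For all sufficiently large $M$,
\[
N_M\ge\Lambda\big(Mw^r+(Mw)^{2r-1}\big)\qquad\text{everywhere in }\bG .
\]
\end{lemma}

\begin{proof}
Fix $g\in\bG$. No constant below depends on $g$ or $M$. Put
\[
t=Mw(g),\qquad B=B(g,1+|g|),\qquad m=|B\cap E_M| .
\]
For $h\in B$ we have $1+|h|\le2(1+|g|)$, so \eqref{e:size} gives $Mw(h)/2\ge\theta t$ with a constant $\theta>0$. Consequently
\begin{equation}\label{e:alt}
u>\theta t\ \text{ on } B\cap E_M,\qquad\qquad Mw-u\ge\theta t\ \text{ on } B\setminus E_M .
\end{equation}
If $m=0$, then $N_M(g)=\infty$, because $K(g,\cdot)$ is not integrable near $g$. So assume $m>0$. The first part of \eqref{e:alt}, together with Proposition \ref{p:weak} and Chebyshev's inequality respectively, gives
\begin{equation}\label{e:m}
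m\le Ct^{-r}\qquad\text{and}\qquad m\le C\ve_M\,t^{-2r} .
\end{equation}
By \eqref{e:size}, $t^{-r}\le CM^{-r}|B|$. Hence $2m\le|B|$ once $M$ exceeds a constant. The ball $B(g,\rho)$ of measure $\omega\rho^Q=2m$ is then contained in $B$, and $|B(g,\rho)\setminus E_M|\ge m$. Integrating over this last set and using the second part of \eqref{e:alt}, we find
\[
N_M(g)\ge\theta t\,m\,\rho^{-Q-2s}=c\,t\,m^{-2s/Q} .
\]
We insert here each of the bounds \eqref{e:m}. In view of \eqref{e:r}, the results are
\[
t^r\le CN_M(g)\qquad\text{and}\qquad t^{2r-1}\le C\ve_M^{2s/Q}N_M(g) .
\]
Therefore
\[
Mw(g)^r+(Mw(g))^{2r-1}=M^{1-r}t^r+t^{2r-1}\le C\big(M^{1-r}+\ve_M^{2s/Q}\big)N_M(g),
\]
and the coefficient of $N_M(g)$ tends to $0$ as $M\to\infty$.
\end{proof}

\subsection{Conclusion of the proof}
Let $v=u-Mw\in\DsG$. Integrating the identity
\[
(v(g)-v(h))(v_+(g)-v_+(h))=(v_+(g)-v_+(h))^2+v_+(g)v_-(h)+v_+(h)v_-(g)
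\]
against $K(g,h)$, we obtain
\begin{equation}\label{e:lower}
\Qs(v,v_+)=[v_+]^2+2\int_\bG N_M\,v_+\,dg .
\end{equation}
In particular, the last integral is finite. On the other hand, we may take $\phi=v_+$ in \eqref{e:weak} and \eqref{e:error}. Since $u\le v_++Mw$, this gives
\begin{equation}\label{e:upper}
\begin{split}
\Qs(v,v_+)&\le\int_\bG\big(u^{2r-1}+CMw^r\big)v_+\,dg\\
&\le C_0\int_\bG v_+^{2r}\,dg+C_0\int_\bG\big(Mw^r+(Mw)^{2r-1}\big)v_+\,dg,
\end{split}
\end{equation}
with $C_0$ independent of $M$. By Lemma \ref{l:gain} with $\Lambda=C_0$, for large $M$ the last term of \eqref{e:upper} does not exceed the last term of \eqref{e:lower}. Thus $[v_+]^2\le C_0\norm{v_+}_{2r}^{2r}$. Moreover $\norm{v_+}_{2r}^{2r}\le\ve_M$, because $v_+\le u$ and $v_+$ vanishes outside $E_M$. By \eqref{e:sob},
\[
\norm{v_+}_{2r}^2\le S^2C_0\,\norm{v_+}_{2r}^{2r}\le S^2C_0\,\ve_M^{1-1/r}\,\norm{v_+}_{2r}^2 .
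\]
For large $M$ we have $S^2C_0\,\ve_M^{1-1/r}<1$, and so $v_+=0$. This means that $u\le Mw$ a.e., and Theorem \ref{t:main} follows from \eqref{e:size}. \qed

\end{document}
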